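\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
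\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Characteristic varieties and closed meromorphic 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca showed that, for a logarithmic 1-form $\al$ of pure Hodge type, the logarithmic complex with differential $\al\wedge$ computes the generic twisted Betti numbers along $\exp(t\al)$. We remove the hypothesis on the type and the hypothesis on the order of the poles. For any closed meromorphic 1-form $\al$ on a compact K\"ahler manifold, after blowing up, the dimension of the hypercohomology of the Kontsevich complex with differential $ud+t\al$ is independent of $(u,t)\in\C\times\C^*$. One may take unitary coefficients of any rank and add to $\al$ a logarithmic Higgs field, see Theorem \ref{main}. As applications, we describe by hypercohomology the tangent cones at $1$ of all characteristic varieties of a smooth quasi-projective variety, and the Betti numbers of every rank one local system.
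\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $n$, let $D=\sum D_i$ be a divisor with simple normal crossings and put $M=X\setminus D$. Every connected smooth quasi-projective variety has this form. The rank one local systems on $M$ form the group $\T(M)=\Hom(\pi_1(M),\C^*)$, which contains the {\em characteristic varieties}
$$\V^j_k(M)=\{\LL\in\T(M)\mid \dim H^j(M,\LL)\geq k\}.$$
A logarithmic 1-form
$$\al\in H^0(X,\Omega^1_X(\log D))=F^1(M)=H^{1,0}(M)\oplus H^{1,1}(M)$$
determines a one-parameter subgroup $\LL_t=\ker(d+t\al)$ of $\T(M)$, and also the numbers
$$h^j(\al)=\dim\HH^j(X,(\Omega^*_X(\log D),\al\wedge)).$$
For $X$ projective and $\al$ in the {\em union} $H^{1,0}(M)\cup H^{1,1}(M)$, Dimca \cite[Theorem 3.1]{D} proved that $\dim H^j(M,\LL_t)\geq h^j(\al)$. He obtained equality for all $t\ne0$ in type $(1,0)$, and for small $t\neq0$ in type $(1,1)$.

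\medskip

Our main result, Theorem \ref{main}, extends this comparison to all closed 1-forms which are holomorphic on $M$ and meromorphic along $D$, with poles of any order. For such a form, after blowing up, the logarithmic complex is replaced by the Kontsevich complex $K$, and we show that
\begin{equation}\label{intro}
\dim\HH^j(K,ud+t\al)=\dim\HH^j(K,\al\wedge)\quad\text{for all }u\in\C,\ t\in\C^*.
\end{equation}
The theorem also allows coefficients in a unitary local system of any rank, with a logarithmic Higgs field added to $\al$. In the setting of \cite{D} it reads as follows.

\begin{cor}\label{cintro}
Let $\al\in F^1(M)$ be any logarithmic 1-form, with residue $r_i$ along $D_i$. Then
$$\dim H^j(M,\LL_t)\geq h^j(\al)$$
for all $j$ and all $t\in\C^*$, with equality if no $tr_i$ is a positive integer. In particular, the subgroup $\{\LL_t\}$ is contained in $\V^j_k(M)$ if and only if $h^j(\al)\geq k$.
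\end{cor}

The restriction on the type in \cite{D} comes from two theorems of Arapura \cite[IV.2.1, IV.2.4]{A}, one for holomorphic Higgs fields and one for rank one fields of type $(1,1)$. In the same section Arapura raises the problem of allowing a general Higgs field to have poles. Theorem \ref{main} does this for logarithmic fields with values in the canonical extension of the endomorphism bundle.

The structure of $\V^j_k(M)$ has since been determined by Dimca and Papadima \cite{DP} and by Budur and Wang \cite{BW}; see \cite{CDHP} for a recent approach by harmonic theory. Budur, Wang and Yoon \cite{BWY} extended the vanishing theorem of \cite{D} to forms of mixed type. They use semicontinuity in the family $ud+t\al$, which gives the inequality $\dim H^j(M,\LL_t)\leq h^j(\al)$ for generic $t$, but not the opposite one.

For an exact form $\al=df$, \eqref{intro} is a theorem of Esnault, Sabbah and Yu \cite[Theorem 1.3.2]{ESY}, conjectured by Kontsevich. It extends the Barannikov--Kontsevich theorem; see \cite{Sa}, \cite{KKP} and \cite{Mo1}. The complexes attached to general closed forms appear in the work of Kontsevich and Soibelman \cite{KS}. Mochizuki \cite{Mo2} has proved a degeneration theorem, formal in $u$, for functions with compact critical set on K\"ahler manifolds. Applied near the zeroes of a scalar form $\al$, it offers another approach to \eqref{intro} for generic $u/t$, but it does not control special values.

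\medskip

The idea of our proof is to construct a filtration opposite to the Hodge filtration, at the level of complexes, which survives twisting by a closed 1-form of any type. This is done in Section \ref{slog}, and settles the logarithmic case. Poles of higher order are treated in Section \ref{sirr}. The Hodge theory needed is that of unitary local systems. We do not treat more general variations of Hodge structure, or non-scalar poles of higher order.

Corollary \ref{ctc} describes the whole tangent cone $TC_1(\V^j_k(M))$. Section \ref{sres} shows that the ranks of the differentials in Dimca's twisted Hodge--Deligne spectral sequence are topological invariants. The last two sections concern arbitrary rank one local systems and the zeroes of closed 1-forms.

\section{Preliminary facts}

We write $\Lambda=\Omega^*_X(\log D)$ and $D_J=\bigcap_{i\in J}D_i$, with $D_\emptyset=X$. The letter $\kappa$ denotes the inclusion of $M$ in $X$, or of the open stratum of $D_J$ in $D_J$. In local computations, $i$ runs over the components through the point considered, $z_i$ is a coordinate defining $D_i$, and $dz_I/z_I=\bigwedge_{i\in I}dz_i/z_i$. Unless otherwise specified, $F^pT=T^{\geq p}$ for a complex $T$. A prime marks an object constructed on the conjugate manifold $\overline X$.

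Let $T$ be a bounded differential graded (dg) $\Omega^*_X$-module whose terms are direct sums of coherent sheaves. Its Dolbeault resolution is
$$\A T=\A^*_X\otimes_{\Omega^*_X}T=\bigoplus_{r,b}\A^{0,b}_X\otimes_{\OO_X}T^r,$$
where $\A^*_X$ is the complex of smooth forms. Smooth functions are flat over $\OO_X$, by Malgrange's theorem. So $\A$ is exact, and $(\A_X^{0,*}\otimes T^r,\bar\partial)$ is a fine resolution of $T^r$.

Let $\A_M(L)$ be the smooth de Rham complex of a local system $L$ on $M$. We use Deligne's comparison theorem \cite[II.3.13, II.6.10]{De1}: if a logarithmic connection $\mathcal W$ extends $L$, and no eigenvalue of a residue is a positive integer, then $\A(\Lambda\otimes\mathcal W)\to\kappa_*\A_M(L)$ is a quasi-isomorphism.

\medskip

Let $U$ be a unitary local system on $M$. Let $(\U,\nabla)$ be its canonical extension, whose residues have eigenvalues in $[0,1)$. A local section $\sigma$ of $\U(*D)$ has {\em exponents} $c_i$ if $\nabla\sigma=\sum c_i\,dz_i/z_i\otimes\sigma$. Locally $\U$ has an orthogonal frame of sections with exponents in $[0,1)$. Let $\widetilde\Omega_X(U)\subset\Lambda\otimes\U$ be generated over $\Omega^*_X$ by the $dz_I/z_I\otimes\sigma$, where $\sigma$ belongs to such a frame and $c_i\neq0$ for all $i\in I$. The following is due to Timmerscheidt \cite{T1}, \cite{T2}. For constant $U$ it is classical Hodge theory together with \cite{De2}.

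\begin{thm}\label{tim}
(i) The complex $\widetilde\Omega_X(U)$ resolves $\kappa_*U$, and the spectral sequence of its filtration $F$ degenerates at $E_1$. If $F'$ is the filtration defined by $\widetilde\Omega_{\overline X}(U)$, then
$$H^j(X,\kappa_*U)=F^{k+1}\oplus F'^{\,j-k}\quad\text{for all }j,k.$$

\noindent (ii) Every global section of $\Lambda\otimes\U$ is $\nabla$-closed.
\end{thm}

Let $\E$ be the canonical extension of $\End U$. Exponents add under composition, so $\E$ is a sheaf of algebras acting on $\U$. It equals $\End\U$ when the local monodromies are scalar.

\begin{definition}
(i) A {\em logarithmic Higgs field} is a section $\theta\in H^0(X,\Lambda^1\otimes\E)$ with $\theta\wedge\theta=0$.

\noindent (ii) A closed form $\al_0\in H^0(X,\Omega^1_X(*D))$ is {\em good} if there is a divisor $P=\sum e_iD_i\geq0$ such that $\al_0$ is logarithmic outside $P$, and near each $x\in P$ the form $\al_0-d(1/g_x)$ is logarithmic for some local equation $g_x$ of $P$.
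\end{definition}

Logarithmic forms are good, with $P=0$. The next standard fact shows that goodness is only a condition on the compactification.

\begin{lem}
Any closed form $\al_0\in H^0(X,\Omega^1_X(*D))$ becomes good after a sequence of blow-ups with centres over $D$.
\end{lem}

\proof
Integrating Laurent series gives locally $\al_0=df_x+\sum r_i\,dz_i/z_i$, with $f_x\in\OO_X(*D)$ and $r_i\in\C$. A meromorphic function with logarithmic differential is holomorphic, so $f_x$ is unique modulo $\OO_X$. Hence the fractional ideal $\OO_X+f_x\OO_X$ is globally defined, and it is trivial on $M$. By Hironaka's theorem, after blowing up it has the form $\OO_X(P)$ and the boundary has simple normal crossings. Along $P$ it is generated by $f_x$, and we take $g_x=1/f_x$.
\endproof

From now on we fix a good form $\al_0$ and a logarithmic Higgs field $\theta$, and we put
$$\al=\al_0\cdot\mathrm{id}+\theta.$$
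Then $\al\wedge\al=0$, and $\nabla\al=0$ by Theorem \ref{tim}(ii). Near $x\in P$ we always take coordinates with $g_x=\prod z_i^{e_i}$, and we put $\delta_x=dg_x/g_x$. The differences $1/g_x-1/g_y$ are holomorphic. So $g_x/g_y=1$ on the possibly non-reduced space $P$, and the $\delta_x$ glue to a nowhere vanishing section $\delta$ of $\Lambda^1|_P$.

The {\em Kontsevich complex} $K$ has terms
$$K^r=\{\omega\in\Lambda^r\otimes\U\mid \al\wedge\omega\in\Lambda^{r+1}\otimes\U\}.$$
Outside $P$ it is $\Lambda\otimes\U$, and near $x\in P$ one has
\begin{equation}\label{Kloc}
K^r=(g_x\Lambda^r+\delta_x\wedge\Lambda^{r-1})\otimes\U.
\end{equation}
Its terms are locally free, and it is stable under $\nabla$, $\al\wedge$ and multiplication by $\Lambda$.

\section{The main result}

Put
$$h^j(\al)=\dim\HH^j(K,\al\wedge),\qquad H^j_{DR}(M,\nabla+t\al)=\HH^j(\Omega^*_X(*D)\otimes\U,\nabla+t\al).$$
All hypercohomology groups are taken on $X$. If $P=0$, the second group is the cohomology of the local system $\ker(\nabla+t\al)$ on $M$, by \cite{De1}. If $X$ is projective, it is the algebraic de Rham cohomology of $\nabla+t\al$.

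Call $t\in\C^*$ {\em exceptional} if, along some $D_i\not\subset P$, the residue of $\nabla+t\al$ has a positive integer as an eigenvalue. The eigenvalues are constant along $D_i$ and continuous in $t$, so small values of $t$ are not exceptional.

\begin{thm}\label{main}
Let $U$ be a unitary local system on $M$, and let $\al$ be the sum of a good closed meromorphic 1-form and a logarithmic Higgs field. The following hold for every $j$.

\noindent (i) The $\C[s]$-modules $\HH^j(K[s],\nabla+s\al)$ and $\HH^j(K[s],s\al)$ are isomorphic.

\noindent (ii) One has $\dim\HH^j(K,u\nabla+t\al)=h^j(\al)$ for all $u\in\C$ and $t\in\C^*$.

\noindent (iii) One has $\dim H^j_{DR}(M,\nabla+t\al)\geq h^j(\al)$ for all $t\in\C^*$, with equality if $t$ is not exceptional.
\end{thm}

Let $C=(K[s],\nabla+s\al)$ and $C_N=C/s^NC$. We filter $C$ by the subcomplexes
$$F^pC=\bigoplus_{k\geq0}s^kK^{\geq p+k},\qquad p\in\Z,$$
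and give $C_N$ the quotient filtration. Then $\Gr_FC=(K[s],s\al)$. The theorem rests on the following statement, which is proved in Sections \ref{slog} and \ref{sirr}.

\begin{prop}\label{key}
The map $\HH^j(F^pC_N)\to\HH^j(C_N)$ is injective for all $j$, $p$ and $N$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Put $H^j=\HH^j(C)$ and $H^j_0=\HH^j(\Gr_FC)$. These modules are finitely generated, as both are abutments of spectral sequences with terms $H^q(X,K^r)[s]$. Let $\rho_j$ be the rank of $H^j$. Write its $s$-primary torsion as $\bigoplus_\nu\C[s]/s^{m_\nu}$ and put $\tau_j(N)=\sum_\nu\min(N,m_\nu)$. Then
\begin{equation}\label{count}
\dim\HH^j(C_N)=N\rho_j+\tau_j(N)+\tau_{j+1}(N).
\end{equation}
These dimensions determine the ranks. By descending induction on $j$ they determine the functions $\tau_j$, and hence the $m_\nu$. The same formula applies to $\Gr_FC$, and Proposition \ref{key} gives $\dim\HH^j(C_N)=\dim\HH^j(\Gr_FC_N)$. So $H^j$ and $H^j_0$ have the same rank and isomorphic $s$-primary torsion.

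Since $H^j_0$ is graded, all its torsion is $s$-primary. We have to show the same for $H^j$. For fixed $p$ and large $N$ one has $F^pC=F^pC_N$. Hence $\HH^j(F^pC)\to H^j$ is injective, by Proposition \ref{key}. The images form an exhaustive filtration, zero for $p>n$, with $\Gr_FH^j=H^j_0$. Let $Q$ be the full torsion submodule of $H^j$. Then $\Gr_FQ$ is a finite-dimensional submodule of $H^j_0$, so it lies in the torsion of $H^j_0$. Thus $\dim Q$ is at most the dimension of its own $s$-primary part. This proves (i).

\smallskip

(ii) By (i), all $H^j$ and $H^j_0$ become free when $s$ is inverted. So the specializations of $C$ and $\Gr_FC$ at any $s\neq0$ have $j$-th hypercohomology of dimension $\rho_j$. Up to scaling the differential, these are the complexes in (ii).

\smallskip

(iii) For $E=\sum m_iD_i$, the sheaves $K^r(E)$ form a complex under $\nabla+t\al$. We examine $K(E)/K(E-D_i)$ locally.

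Suppose $D_i\not\subset P$, and let $\xi=z_i\partial/\partial z_i$. The contraction $\iota_\xi$ preserves $K(E)$, by \eqref{Kloc}. Its anticommutator with the differential acts on the quotient as $\Res_{D_i}(\nabla+t\al)-m_i$. So the quotient is acyclic unless $m_i$ is an eigenvalue of this residue.

Suppose $D_i\subset P$, and let $\xi=e_i^{-1}z_i\partial/\partial z_i$. The operator $g_x\iota_\xi$ preserves $K(E)$. Write $\nabla+t\al=\nabla_1+t\,d(1/g_x)$ with $\nabla_1$ logarithmic, and put $L_\xi=\nabla_1\iota_\xi+\iota_\xi\nabla_1$. The anticommutator of $g_x\iota_\xi$ with the differential is
$$-t+g_x(L_\xi+\delta_x\wedge\iota_\xi).$$
Both $L_\xi$ and $\delta_x\wedge\iota_\xi$ preserve $K(E)$, again by \eqref{Kloc}. So $-t$ is null-homotopic on the quotient, which is therefore acyclic.

The union of the $K(E)$ is $\Omega^*_X(*D)\otimes\U$. Hence, for non-exceptional $t$, every $K(E)$ with $E\geq0$ computes $H^*_{DR}$, and (ii) gives the equality. For an arbitrary $t\ne0$, choose $E\geq 0$ so large that $K(E)$ computes $H^*_{DR}$ for this $t$ as well. The module $\HH^j(K(E)[s],\nabla+s\al)$ is finitely generated, and specializing at small $s$ shows that its rank is $h^j(\al)$. Specializing at $s=t$ gives the inequality.
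\end{proof}

Corollary \ref{cintro} is the case $U=\C$, $P=0$ of part (iii). It determines the tangent cone completely, and not only its intersection with $F^1(M)$; compare the necessary condition in \cite[Corollary 3.2]{D}.

\begin{cor}\label{ctc}
Let $X$ be projective. Write $a\in H^1(M,\C)$ as $a=\beta+\overline\gamma$, with $\beta\in F^1(M)$ and $\gamma\in H^0(X,\Omega^1_X)$. Then, for all $j$ and $k$,
$$a\in TC_1(\V^j_k(M))\quad\text{if and only if}\quad h^j(\beta+c\gamma)\geq k\text{ for all }c\in\C.$$
\end{cor}

\proof
By \cite[\S1.6]{DP}, the components of $\V^j_k(M)$ through $1$ are subtori, and their tangent spaces $E_\nu$ are rational mixed Hodge substructures of $H^1(M,\C)$. So $a\in E_\nu$ if and only if $\beta,\gamma\in E_\nu$. There are finitely many $E_\nu$, so this holds for some $\nu$ exactly when every $\beta+c\gamma$ lies in $\bigcup E_\nu$. A logarithmic form lies in $\bigcup E_\nu$ exactly when its one-parameter subgroup lies in $\V^j_k(M)$. Now apply Corollary \ref{cintro}.
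\endproof

\begin{ex}
(i) Take $M=\C^*$ and $\al=dz/z$. All $h^j(\al)$ vanish. The exceptional values are the nonzero integers, and these are exactly the $t\neq0$ with $H^*(M,\LL_t)\neq0$. So the exceptional set in Theorem \ref{main}(iii) cannot be reduced in general. The same example shows that part (ii) fails at $t=0$.

\noindent (ii) The form $\wp(z)dz$ on an elliptic curve minus the origin is good. It is not the sum of a logarithmic form and the differential of a meromorphic function, since no elliptic function has a single simple pole.
\end{ex}

\section{An opposite filtration and the logarithmic case}\label{slog}

\begin{definition}
Let $T$ and $T'$ be bounded dg modules with coherent terms over $\Omega^*_X$ and $\Omega^*_{\overline X}$, each with a finite increasing filtration $W$ by such modules. Let a chain of quasi-isomorphisms of complexes of sheaves join $\A T$ to $\A T'$. These data form a {\em Hodge pair} if the following hold for every $m$.

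\noindent (a) There are isomorphisms
$$\Gr^W_mT\cong\bigoplus_\nu\widetilde\Omega_{Y_\nu}(U_\nu)[-m],\qquad \Gr^W_mT'\cong\bigoplus_\nu\widetilde\Omega_{\overline Y_\nu}(U'_\nu)[-m],$$
where each $Y_\nu$ is one of the $D_J$, and $U_\nu$, $U'_\nu$ are unitary local systems on its open stratum.

\noindent (b) The isomorphism between $\h^m(T)=\bigoplus\kappa_*U_\nu$ and $\h^m(T')=\bigoplus\kappa_*U'_\nu$ given by the chain respects the summands.
\end{definition}

Let $\bar\partial'$ be the Dolbeault operator of $\overline X$. Define $G_pT'\subset\Gamma(X,\A T')$ by
\begin{equation}\label{G}
G_pT'=\bigoplus_{r,b}\{\omega\in\Gamma(X,\A^{0,b}_{\overline X}\otimes T'^r)\mid\omega\in W_{p-b},\ \bar\partial'\omega\in W_{p-b-1}\}.
\end{equation}
It is stable under $\bar\partial'$. It is also stable under the other component of the differential, which preserves $W$ and anticommutes with $\bar\partial'$. This is a variant of Deligne's d\'ecalage \cite{De2}, modelled on the filtration $\bigoplus_{a\leq p}I^{a,b}$ of a mixed Hodge structure. Splittings of this kind at the level of complexes go back to Morgan \cite{Mor}.

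\begin{lem}\label{opp}
For a Hodge pair, the map
$$\HH^j(F^{p+1}T)\oplus H^j(G_pT')\to\HH^j(T)$$
is bijective for all $j$ and $p$.
\end{lem}

\proof
By (a), the canonical truncation $\tau_{\leq m}\A T$ is contained in $\A W_mT$, and the inclusion is a quasi-isomorphism. The same holds for $T'$. Every quasi-isomorphism respects $\tau$, so the chain identifies the long exact sequences defined by $W$ on the two sides. By the five lemma, it suffices to prove the assertion for the $W$-graded pieces of the three complexes.

Put $k=p-m$. By \eqref{G}, the part of $\Gr^W_mG_pT'$ of Dolbeault degree $b$ consists of all sections of $\A_{\overline X}^{0,b}\otimes\Gr^W_mT'$ if $b<k$. It consists of the $\bar\partial'$-closed sections if $b=k$, and it is zero if $b>k$.

By (b) we may treat one summand and identify $U'_\nu$ with $U_\nu$. Remove the shift by $m$. Then $F^{p+1}$ becomes $F^{k+1}\widetilde\Omega_{Y_\nu}(U_\nu)$. The complex $G_p$ becomes the truncation $A_{\leq k}$, in the Dolbeault direction, of the global Dolbeault complex $A$ of $\widetilde\Omega_{\overline Y_\nu}(U_\nu)$. The terms $E_1^{r,b}$ of $A_{\leq k}$ equal those of $A$ for $b\leq k$ and vanish for $b>k$. The spectral sequence of $A$ degenerates at $E_1$, hence so does that of $A_{\leq k}$. Therefore $H^j(A_{\leq k})$ maps isomorphically onto $F'^{\,j-k}H^j(A)$. We conclude by Theorem \ref{tim}(i).
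\endproof

\begin{ex}\label{logpair}
Let $T=\Lambda\otimes\U$ and $T'=\Lambda'\otimes\U'$, with the chain
$$\A T\to\kappa_*\A_M(U)\leftarrow\A T'.$$
Let $W_mT$ be generated over $\Omega^*_X$ by the $dz_I/z_I\otimes\sigma$, where $\sigma$ has exponents $c_i\geq0$, and $c_i=0$ for at most $m$ indices $i\in I$. It is enough to take $\sigma$ in a frame, and $W$ is the weight filtration of \cite{De2}, \cite{T2}. The Poincar\'e residues give (a), with one summand on $D_I$ for each $I$ of size $m$. Its local system is the part of $U$ invariant under the monodromies around the $D_i$, $i\in I$.

The corresponding summand of the stalk $\h^m(T)_x$ is $[dz_I/z_I]\cdot\h^0(T)_x$. In $\kappa_*\A_M(\C)$ one has
\begin{equation}\label{conj}
dz_i/z_i+d\bar z_i/\bar z_i=d\log|z_i|^2,
\end{equation}
and this gives (b).

Since exponents add, $W_l(\Lambda\otimes\E)\cdot W_mT\subset W_{l+m}T$, and likewise on $\overline X$. The Leibniz rule now gives
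\begin{equation}\label{mult}
G_k(\Lambda'\otimes\E')\cdot G_pT'\subset G_{k+p}T'.
\end{equation}
The same inclusion holds for the product in $\Lambda'\otimes\E'$.
\end{ex}

The next lemma uses the usual obstruction argument, as in \cite{GM}.

\begin{lem}\label{gauge}
Let $\eta$ be a smooth $\End U$-valued 1-form on $M$ with $\nabla\eta=0$ and $\eta\wedge\eta=0$. There are formal series $\Phi=1+\sum_{k\geq1}s^k\Phi_k$, with $\Phi_k$ smooth sections of $\End U$ on $M$, and $\eta'=\sum_{k\geq1}s^k\eta'_k$, with $\eta'_k\in G_k(\Lambda'\otimes\E')$, such that
$$\Phi\circ(\nabla+s\eta)\circ\Phi^{-1}=\nabla+\eta'.$$
\end{lem}

\proof
Write $G_k=G_k(\Lambda'\otimes\E')$. By Lemma \ref{opp}, the map $H^j(G_k)\to H^j(M,\End U)$ is injective, and it is bijective for $j\leq k$.

Suppose that the connection has been conjugated to $\nabla+\sum s^l\zeta_l$, with $\zeta_l\in G_l$ for $l<k$. By flatness and \eqref{mult},
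$$\nabla\zeta_k=-\sum_{0<l<k}\zeta_l\wedge\zeta_{k-l}\in G_k.$$
Injectivity on $H^2$ shows that $\zeta_k$ differs from an element of $G_k$ by a closed form. Surjectivity on $H^1$ then gives $\zeta_k=\eta'_k+\nabla\varphi$ with $\eta'_k\in G_k$. Conjugation by $1+s^k\varphi$ replaces $\zeta_k$ by $\eta'_k$ and leaves the earlier terms unchanged. The product of these transformations converges $s$-adically.
\endproof

Given $\eta'$, and a dg $\Lambda'\otimes\E'$-module $T'$ satisfying \eqref{mult}, put
$$T'\tw N=(\A T'[s]/s^N,\ d+\eta'),\qquad G_pT'\tw N=\bigoplus_{0\leq k<N}s^kG_{p+k}T'.$$
By \eqref{mult}, the second is a subcomplex of the global sections of the first. There are exact sequences
\begin{equation}\label{ses}
\begin{gathered}
0\to C_{N-1}\xrightarrow{\ s\ }C_N\to C_1\to0,\\
0\to F^{p+2}C_{N-1}\xrightarrow{\ s\ }F^{p+1}C_N\to F^{p+1}C_1\to0,\\
0\to G_{p+1}T'\tw{N-1}\xrightarrow{\ s\ }G_pT'\tw N\to G_pT'\to0.
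\end{gathered}
\end{equation}
All complexes modulo $s^N$ used below fit into sequences like the first one. We call a family of maps, indexed by $N$, {\em compatible} if it commutes with the resulting long exact sequences. By the five lemma, compatible maps which are bijective on cohomology for $N=1$ are so for all $N$.

\begin{proof}[Proof of Proposition \ref{key} when $P=0$]
Apply Lemma \ref{gauge} to $\eta=\al$, and take $T'=\Lambda'\otimes\U'$. We get compatible quasi-isomorphisms
$$C_N\to(\kappa_*\A_M(U)[s]/s^N,\nabla+s\al)\xrightarrow{\ \Phi\ }(\kappa_*\A_M(U)[s]/s^N,\nabla+\eta')\leftarrow T'\tw N.$$
They define maps
$$\HH^j(F^{p+1}C_N)\oplus H^j(G_pT'\tw N)\to\HH^j(C_N),$$
which commute with the long exact sequences of \eqref{ses}. For $N=1$ these maps are bijective for all $j$ and $p$, by Lemma \ref{opp}. By induction and the five lemma, they are bijective for all $N$. In particular, they are injective on the first summand.
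\end{proof}

\section{Poles of higher order}\label{sirr}

When $P\neq0$, we first break $(K,\nabla)$ into Hodge pairs, using Steenbrink's construction \cite{St}. We then remove the irregular part of $\al$ from $C_N$. For exact forms, the relation of $K$ to nearby cycles appears in \cite{KKP} and in \cite{ESY}, including Saito's appendix. The connection in the parameter $v$ used in Lemma \ref{remove} is studied, again for exact forms, in \cite{SY} and \cite{Mo1}.

A partition of unity gives a smooth function $f$ on $X\setminus P$ such that $f-1/g_x$ extends smoothly across $P$ near each $x\in P$. Put $\eta=\al-df$. This is a global section of $\A(\Lambda\otimes\E)$ with $\nabla\eta=0$ and $\eta\wedge\eta=0$. Choose $\Phi$ and $\eta'$ by Lemma \ref{gauge}. For a dg $\Lambda\otimes\E$-module $T$, put
$$T\tw N=(\A T[s]/s^N,\ d+s\eta).$$
Near $P$ put $g=1/f$. Locally $g=g_xe^\psi$, where $\psi$ is a smooth multiple of $g_x$. In particular $dg/g\equiv\delta_x$ modulo $g_x$.

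\medskip

Let $\Psi$ be the quotient of $\Lambda\otimes\U|_P$ by the image of $\delta\wedge$. By \eqref{Kloc}, $K$ is the kernel of the surjection $\Lambda\otimes\U\to\Psi$. Let $\Xi$ be the total complex of this surjection, filtered by $F$ on both terms. Then $C_1=(K,\nabla)\to\Xi$ is an $F$-filtered quasi-isomorphism.

For $0\leq\la\leq1$, let $\U^\la\subset\U$ be the extension whose residue along each $D_i$ has eigenvalues in $[\la e_i,\la e_i+1)$. This is a finite decreasing filtration by $\E$-modules, from $\U^0=\U$ to $\U^1=\U(-P)$, and its jumps lie in $[0,1)$. We write the exponents of a section of $\U^\la$ as $\la e_i+b_i$. The members of a local frame have $0\leq b_i<1$. Put $V^0\Xi=\Xi$. For $\la>0$, let $V^\la\Xi\subset\Psi[-1]$ be given by the image of $\Lambda\otimes\U^\la$.

Let $\U^{\la,i}\subset\U^\la$ be obtained by using the interval $(\la e_i,\la e_i+1]$ along the single component $D_i$, and put
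$$\U^\la_J=\U^\la\Big/\sum_{i\in J}\U^{\la,i}.$$
This is a vector bundle on $D_J$. It is framed by those members of a frame of $\U^\la$ which have $b_i=0$ for all $i\in J$. For $0\leq\la<1$ and $\emptyset\ne J\subset\{i\mid e_i>0\}$, define
$$T^\la_J=(\Lambda\otimes\U^\la_J)/\delta\wedge(\Lambda\otimes\U^\la_J).$$
Put also $T^0_\emptyset=\Lambda\otimes\U$, and $T^\la_\emptyset=0$ for $\la\neq0$.

With $J$ running over subsets of $\{i\mid e_i>0\}$, the \v Cech sequence
\begin{equation}\label{cech}
0\to\U^\la/\U^{>\la}\to\bigoplus_{|J|=1}\U^\la_J\to\bigoplus_{|J|=2}\U^\la_J\to\cdots
\end{equation}
is exact. Indeed, on each member of a frame it is the usual resolution of the structure sheaf of the union of the $D_i$ with $e_i>0$ and $b_i=0$. Let $T^\la$ be the total complex of the $T^\la_J$, placed in \v Cech degree $|J|$ and filtered termwise by $F$. The quotient of $\Lambda|_P$ by the image of $\delta\wedge$ is locally free over $\OO_P$. So \eqref{cech} gives an $F$-filtered quasi-isomorphism of dg $\Lambda\otimes\E$-modules
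\begin{equation}\label{grV}
\Gr^\la_V\Xi\to T^\la.
\end{equation}

Let $\la'\in[0,1)$ satisfy $\la+\la'\in\Z$. We denote by $T'^\la_J$ the complex constructed in the same way on $\overline X$, from $U$, $\overline{\al}_0$ and the index $\la'$.

\begin{lem}\label{pairs}
(i) Each $(T^\la_J,T'^\la_J)$ is a Hodge pair satisfying \eqref{mult}. The restriction maps obtained by enlarging $J$ preserve $W$.

\noindent (ii) There are compatible chains of quasi-isomorphisms joining $T^\la_J\tw N$ to $T'^\la_J\tw N$. They commute with the restriction maps, and for $N=1$ they are the chains in (i).
\end{lem}

\proof
For $J=\emptyset$ and $\la=0$ use Example \ref{logpair}. Let $J\neq\emptyset$ and fix $i_0\in J$. The relation $\delta=0$ eliminates $dz_{i_0}/z_{i_0}$. So $T^\la_J$ is locally the direct sum, over a frame of $\U^\la_J$, of the complexes
\begin{equation}\label{Tloc}
\Big(\Omega^*_{D_J}\big(\log\textstyle\sum_{i\notin J}D_i\big),\ d+\sum_{i\notin J}b_i\,dz_i/z_i\Big)\otimes\bigwedge\big\langle dz_i/z_i: i\in J\setminus\{i_0\}\big\rangle.
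\end{equation}

\smallskip

\noindent{\em The filtration.} Let $W_mT^\la_J$ be generated over $\Omega_X^*$ by the images of the $dz_I/z_I\otimes\sigma$, where $\sigma$ has all $b_i\geq0$, and $b_i=0$ for at most $m$ indices $i\in I$. Restriction preserves $W$, and \eqref{mult} holds as in Example \ref{logpair}. It is enough to use members $\sigma$ of a frame and sets $I$ not containing $i_0$. By \eqref{Tloc}, taking the coefficient of $dz_I/z_I$ gives
\begin{equation}\label{res}
\Gr^W_mT^\la_J\cong\bigoplus_{|I|=m,\ i_0\notin I}\widetilde\Omega_{D_{I\cup J}}(U^\la_{I\cup J})[-m].
\end{equation}
Here $I$ may meet $J$. The isomorphism is global, because a change of coordinates alters each $dz_i/z_i$ by a holomorphic form.

The local system $U^\la_{I\cup J}$ is defined by the connection $\nabla-\la\delta$ on $\U^\la_{I\cup J}$. This is a logarithmic connection on $D_{I\cup J}$ with exponents $b_i\in[0,1)$. It preserves the metric obtained as the limit of $|g_x|^{-2\la}\|\cdot\|^2$, where $\|\cdot\|$ is the flat metric of $U$. That limit is globally defined, since $g_x/g_y=1$ on $P$. So $U^\la_{I\cup J}$ is unitary, with canonical extension $\U^\la_{I\cup J}$. The same argument on $\overline X$ completes the proof of (a).

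\smallskip

\noindent{\em The chain.} Let $\ell$ be a variable. Consider the sheaf-theoretic restrictions to $D_J$
$$S_J=\A(\Lambda\otimes\U^\la)[\ell]\big|_{D_J},\qquad R_J=(\kappa_*\A_M(U))[\ell]\big|_{D_J},$$
with differential $\nabla+\frac{dg}{g}\wedge(\partial_\ell-\la)$. Thus $\omega\ell^k$ stands for $g^{-\la}(\log g)^k\omega$. Define $S'_J$ and $R'_J$ in the same way from $\bar g$ and $\la'$. The chain is
\begin{equation}\label{chain}
\A T^\la_J\leftarrow S_J\to R_J\cong R'_J\leftarrow S'_J\to\A T'^\la_J.
\end{equation}
The outer maps are induced by the projections and by setting the variable equal to $0$. The middle isomorphism is
$$\omega\,\ell'^{\,k}\longmapsto|g|^{-2\la'}g^{\la+\la'}(\log|g|^2-\ell)^k\,\omega.$$

We check on stalks that the two maps from $S_J$ are quasi-isomorphisms; the case of $S'_J$ is the same. The substitution $\omega\ell^k\mapsto e^{-\la\psi}(\ell+\psi)^k\omega$ replaces $g$ by $g_x$ and does not change the map to $\A T^\la_J$. Filter $S_J\to R_J$ by the degree in $\ell$. On the graded pieces it is Deligne's comparison map for $\nabla-\la\delta_x$, whose exponents are $b_i\in[0,1)$. So it is a quasi-isomorphism.

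Next decompose the map $S_J\to\A T^\la_J$ according to a frame of $\U^\la$. If a member has some $b_i\neq0$, its summand is acyclic on both sides. For $S_J$ this follows by filtering by the degree in $\ell$. For $T^\la_J$ the summand is zero or has the form \eqref{Tloc}. If all $b_i=0$, let $E$ be the exterior algebra over $\C$ on the $dz_i/z_i$. The two summands are then quasi-isomorphic to $(E[\ell],\delta_x\wedge\partial_\ell)$ and $E/(\delta_x\wedge E)$. Since $\delta_x\wedge$ is exact on $E$, the map $\ell\mapsto0$ between them is a quasi-isomorphism.

The $I$-summand of $\h^m(T^\la_J)_x$ in \eqref{res} thus corresponds to $[dz_I/z_I]\cdot\h^0(R_J)_x$. On the conjugate side it corresponds to $[d\bar z_I/\bar z_I]\cdot\h^0(R_J)_x$. Since $R_J$ is a dg module over $\kappa_*\A_M(\C)$, these subspaces are equal by \eqref{conj}. This proves (b).

\smallskip

\noindent{\em Twisting.} The chains \eqref{chain} commute with restriction. This includes restriction from $J=\emptyset$ when $\la=0$, where forms are mapped to polynomials of degree $0$ in $\ell$. The two maps on the left are linear over $\A(\Lambda\otimes\E)$, and the two on the right over $\A(\Lambda'\otimes\E')$. The middle one is linear over $\kappa_*\A_M(\End U)$. Tensor with $\C[s]/s^N$. Add $s\eta$ to the three differentials on the left and $\eta'$ to the three on the right, and compose the middle isomorphism with $\Phi$. This gives compatible maps, which reduce to \eqref{chain} for $N=1$. So they are quasi-isomorphisms.
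\endproof

\begin{lem}\label{remove}
Fix $N_0\geq1$. For $N\leq N_0$ there are compatible isomorphisms
$$\HH^*(C_N)\cong\bigoplus_{0\leq\la<1}\HH^*(\Gr^\la_V\Xi\tw N).$$
For $N=1$ this isomorphism splits $V$: the group $\HH^*(V^\la\Xi)$ injects into $\HH^*(C_1)$ as the sum of the terms of index at least $\la$, and its natural map to $\HH^*(\Gr^\la_V\Xi)$ is the projection.
\end{lem}

\proof
Let $v$ be a new variable, and put
$$\cP=\bigoplus_{k\geq0}v^k\Lambda\otimes\U(kP),\qquad \B=\cP/v\cP=\Lambda\otimes\U\ \oplus\ \bigoplus_{k\geq1}w^k\Lambda\otimes\U|_P.$$
Here $w=v/g_x$, whose action on $\B$ does not depend on $x$. Consider the complexes
$$Y_N=(\A\cP[s]/(s^N,v^{N_0}),\ \nabla+s\eta+v\,df).$$
The operator $\Theta=v\partial_v+vf$ commutes with the differential and with $s$, and $\Theta v=v(\Theta+1)$. We have $Y_N/vY_N=\B\tw N$, where the differential and $\Theta$ on $\B$ are
\begin{equation}\label{B}
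d(w^k\omega)=w^k\nabla\omega-(kw^k+w^{k+1})\delta\wedge\omega,\qquad \Theta(w^k\omega)=(kw^k+w^{k+1})\omega.
\end{equation}
Put $V^0\B=\B$, and $V^\la\B=\bigoplus_{k\geq1}w^k\Lambda\otimes(\U^\la/\U^1)$ for $\la>0$. These subcomplexes are stable under $\Theta$.

\smallskip

\noindent{\em Step 1. The map $\Xi\to\B$, $(\omega,\omega_1)\mapsto\omega-w\delta\wedge\omega_1$, is a $V$-filtered quasi-isomorphism.}

It is a map of dg $\Lambda\otimes\E$-modules, by \eqref{B}. Put $L=\Lambda\otimes(\U^\la/\U^{>\la})$. On $\Gr^\la_V$ the map is injective, with cokernel
$$w(L/\delta\wedge L)\oplus\bigoplus_{k\geq2}w^kL.$$
Filter the cokernel increasingly by $k$ minus the degree of the form. This filtration is exhaustive and bounded below. The graded differential is $-w\delta\wedge$, which is exact because $\delta$ vanishes nowhere. So the cokernel is acyclic. In particular, the hypercohomology groups of $\B\tw N$ and $Y_N$ are finite-dimensional.

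\smallskip

\noindent{\em Step 2. The operator $\Theta-\la$ is nilpotent on $\HH^*(\Gr^\la_V\B\tw N)$.}

This property is stable under extensions, so we may take $N=1$. When $\la=0$, the operator $\Theta$ vanishes on the quotient $\Lambda\otimes\U$. By \eqref{cech}, it remains to treat the complexes $\bigoplus_{k\geq1}w^k\Lambda\otimes\U^\la_J$ with $J\neq\emptyset$. Choose $i\in J$. Contraction $\iota$ with $e_i^{-1}z_i\partial/\partial z_i$ is globally defined on $\Lambda\otimes\U^\la_J$. It satisfies $\iota\delta=1$ and $\nabla\iota+\iota\nabla=\la$. So \eqref{B} gives $d\iota+\iota d=\la-\Theta$, which proves the claim.

Different graded pieces thus have different eigenvalues. Hence the connecting maps for $V$ vanish, and the generalized eigenspaces of $\Theta$ give compatible splittings
\begin{equation}\label{split}
\HH^*(\B\tw N)\cong\bigoplus_\la\HH^*(\Gr^\la_V\B\tw N)\cong\bigoplus_\la\HH^*(\Gr^\la_V\Xi\tw N).
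\end{equation}

\smallskip

\noindent{\em Step 3. Comparison with $C_N$.}

Let $Z_N\subset\HH^*(Y_N)$ be the sum of the generalized eigenspaces of $\Theta$ for the eigenvalues in $[0,1)$. The $Z_N$ inherit the long exact sequences in $N$. By Step 2, the eigenvalues on $\HH^*(v^iY_N/v^{i+1}Y_N)$ lie in $[i,i+1)$. So reduction modulo $v$ gives compatible isomorphisms $Z_N\to\HH^*(\B\tw N)$.

On the other hand $\eta+df=\al$. Setting $s=v$ therefore gives compatible maps
$$Z_N\longrightarrow\HH^*(\A\cP/v^N,\nabla+v\al)\longleftarrow\HH^*(C_N).$$
For $N=1$ the left map is the isomorphism just obtained. The right one is then induced by the quasi-isomorphisms $K\to\Xi\to\B$. So both maps are bijective for all $N\leq N_0$. Combining them with \eqref{split} proves the lemma.
\endproof

\begin{proof}[Proof of Proposition \ref{key} in general]
Fix $N_0$ and let $N\leq N_0$. Let $G^\la_p\tw N$ be the total complex, over $J$, of the $G_pT'^\la_J\tw N$. Lemma \ref{pairs}(ii), \eqref{grV} and Lemma \ref{remove} give maps
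\begin{equation}\label{final}
\HH^j(F^{p+1}C_N)\oplus\bigoplus_\la H^j(G^\la_p\tw N)\to\HH^j(C_N),
\end{equation}
which commute with the long exact sequences of \eqref{ses}. As in the logarithmic case, it suffices to show that they are bijective for $N=1$.

By Lemmas \ref{opp} and \ref{pairs}(i), and the five lemma applied to the filtration by $|J|$, the map
$$\HH^j(F^{p+1}\Gr^\la_V\Xi)\oplus H^j(G^\la_p\tw1)\to\HH^j(\Gr^\la_V\Xi)$$
is bijective. Now use the last assertion of Lemma \ref{remove}. The five lemma and descending induction on $\la$ show that
$$\HH^j(F^{p+1}V^\la\Xi)\oplus\bigoplus_{\mu\geq\la}H^j(G^\mu_p\tw1)\to\HH^j(V^\la\Xi)$$
is bijective. For $\la=0$ this is \eqref{final} with $N=1$.
\end{proof}

\section{Relation to the resonance varieties}\label{sres}

In this section $U=\C$ and $\al\in F^1(M)$. The spectral sequence
$${}_\al E_1^{p,q}=H^q(X,\Lambda^p)\Longrightarrow\HH^{p+q}(\Lambda,\al\wedge)$$
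was used in \cite[Corollary 4.2]{D} to compare $h^j(\al)$ with the cohomology of $(H^*(M,\C),\al\wedge)$, which defines the resonance varieties. The dimensions agree for all $j$ exactly when it degenerates at $E_2$. We can now describe the rank of each differential topologically. Let $\mathbb L$ be the rank one local system of $\C[[s]]$-modules with monodromy $\exp(-s\int\al)$.

\begin{cor}
For $r\geq1$, the rank of $d_r$ from total degree $j-1$ to total degree $j$ is the number of summands $\C[s]/s^r$ in $H^j(M,\mathbb L)$. In particular, the page at which ${}_\al E$ degenerates depends only on the homotopy type of $M$ and the class of $\al$.
\end{cor}

\proof
One has $\Gr^p_FC\cong(\Lambda^{\geq p},\al\wedge)$, and $s$ acts by the inclusions. So $\Gr_FC$ is the Rees complex of the filtration defining ${}_\al E$. The rank in question is therefore the number of summands $\C[s]/s^r$ in $\HH^j(\Gr_FC)$. By Theorem \ref{main}(i) we may count them in $\HH^j(C)$. Deligne's comparison theorem gives $\HH^j(C_N)=H^j(M,\mathbb L/s^N)$. Since $M$ has the homotopy type of a finite complex, the count \eqref{count} applies to $H^*(M,\mathbb L)$ too. Hence $H^j(M,\mathbb L)\cong\HH^j(C)\otimes_{\C[s]}\C[[s]]$.
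\endproof

\section{A first application: arbitrary rank one local systems}

A change of unitary part gives an exact formula at every point of $\T(M)$. This includes the exceptional values in Corollary \ref{cintro} and the components of $\T(M)$ not containing $1$. For compact $M$, comparisons of this kind are due to Simpson \cite{Si}; see \cite{A} for the case where $H^1(M)$ is pure.

\begin{prop}
Every $\LL\in\T(M)$ has the form $\ker(\nabla+\al)$, where $(\U,\nabla)$ is the canonical extension of a unitary rank one local system and $\al\in F^1(M)$ has purely imaginary residues. For such a presentation and every $j$,
$$\dim H^j(M,\LL)=\dim\HH^j(\Omega^*_X(\log D)\otimes\U,\al\wedge).$$
\end{prop}

\proof
Let $\rho$ be the character of $\LL$. The real class $\log|\rho|$ can be written as $\beta+\overline\beta+\gamma$, with $\beta\in H^{1,0}(M)$ and $\gamma\in H^{1,1}(M)$ real. Put $\al=-2\beta-\gamma$. Its residues are purely imaginary, since $\gamma$ has real periods. The character $\exp(-\int\al)$ has absolute value $|\rho|$, so it differs from $\rho$ by a unitary character. This gives the presentation. The residues of $\nabla+\al$ have real part in $[0,1)$. So $t=1$ is not exceptional, and Theorem \ref{main}(iii) applies.
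\endproof

\section{A second application: twisted cohomology and zeroes of closed 1-forms}

Let $\al$ be a good scalar form. Let $Z(\al)$ be its zero set as a section of $\Lambda^1(P)$. This is a compact analytic set disjoint from $P$. The following extends \cite[Theorem 6.1]{D}, by the same Koszul argument. For logarithmic $\al$, torsion $U$ of rank one and generic $t$, the vanishing is due to \cite{BWY}.

\begin{cor}
Let $U$ be unitary and let $t\in\C^*$ be any non-exceptional value. Write $H^j=H^j_{DR}(M,\nabla+t\al)$.

\noindent (i) If $Z(\al)$ is empty, all $H^j$ vanish. Otherwise, put $c=\codim Z(\al)$. Then $H^j=0$ for $j<c$ and for $j>2n-c$, and
$$\dim H^c=\dim H^0(X,\h^c(K,\al\wedge)).$$

\noindent (ii) If $Z(\al)$ is finite, then $\dim H^n$ is the rank of $U$ times the number of zeroes of $\al$, counted with multiplicities.
\end{cor}

\proof
Near $P$ the form $g_x\al$ is logarithmic and vanishes nowhere. So the kernel of $\al\wedge$ on $K$ is $\al\wedge(g_x\Lambda\otimes\U)$, and $(K,\al\wedge)$ is exact there. Outside $P$ it is locally a direct sum of Koszul complexes on the coefficients of $\al$. Its cohomology sheaves $\h^q$ are thus supported on $Z(\al)$ and vanish for $q<c$. Hence $H^p(X,\h^q)=0$ unless $c\leq q\leq n$ and $p\leq n-c$. If $Z(\al)$ is finite, the length of $\h^n$ is the number stated in (ii). The claims now follow from the hypercohomology spectral sequence and Theorem \ref{main}(iii).
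\endproof

\end{document}
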